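# Optimal predict-prevent control of noise-induced pulses in the FitzHugh-Nagumo model system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the suppression of noise-induced pulses in a FitzHugh-Nagumo system by kicks of amplitude $p$ separated by a recovery time. For small noise intensity $D$ and small $p$, we determine the lowest fraction of remaining pulses that a causal controller can achieve, and we construct a controller that achieves it. This fraction decays exponentially in $p/D$. The controller times its kicks along the most probable path to a pulse. In the same limit, it leaves fewer pulses than direct control or ideal anticipation with kicks fifteen times larger. It tolerates a small parameter mismatch and any fixed reaction time.

## I. Introduction

Weak noise can make an excitable system fire large, unwanted pulses. One remedy relies on anticipated synchronization, in which a slave with delayed feedback runs ahead of its master [1,2]. In the predict-prevent method [3], the master is kicked when the slave crosses a threshold. Mayol, Mirasso and Toral [4] found numerically that, for the FitzHugh-Nagumo model, this removes more pulses with smaller kicks than a threshold placed on the master. Later work applied the method to extreme events [5] or used data-driven predictors [6–8]. These studies demonstrate particular triggers, and leave open how well the best possible trigger performs.

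In this paper we answer that question for weak noise and weak kicks. We keep the model, parameters, actuator, recovery time and figure of merit of Ref. [4]. We construct an asymptotically optimal controller (Theorem 1) and prove that it gains a factor of at least 15 in amplitude over ideal anticipation (Theorem 2). All results are analytical.

We build on large deviation theory [9], which has been used to describe escape paths in this model [10]. The idea that a weak field changes the logarithm of an escape rate linearly, with the optimal noise force as kernel, is the logarithmic susceptibility of Ref. [11]. It has been used to design open-loop pulses that accelerate rare events [12]. Feedback that prevents escape was formulated as a differential game in Ref. [13]. Our contributions are a proof of the susceptibility law for arbitrary causal kicks, valid also for $p$ of order $D$, the controller that optimizes it, and the explicit comparison.

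Section II introduces the model, and Section III the optimal controller. Section IV compares it with threshold schemes. Section V treats parameter mismatch and reaction time, and Section VI concludes. The technical proofs are in two appendices.

## II. Equations and control schemes

The master $X=(x,w)$, denoted $(x_1,x_2)$ in Ref. [4], starts at rest and obeys

$$dx=[F(x)-w]\,dt+\sqrt D\,dW-p\,dN,\qquad dw=\epsilon(x-bw)\,dt. \tag{1}$$

Here $F(x)=I_0-x(x-a)(x-1)$, with $a=0.139$, $b=2.54$, $\epsilon=0.008$ and $I_0=0.03$. The process $W$ is a Brownian motion, and $N$ counts the kicks.

As in Ref. [4], pulses are detected at the level $\theta=0.6$. Let $A_j$ be the event that $x<\theta$ on $[j-1,j]$ and $x$ reaches $\theta$ in $[j,j+1]$. The fraction of remaining pulses is

$$R=\limsup_{J\to\infty}\frac{\sum_{j\le J}P(A_j)}{\sum_{j\le J}P_0(A_j)},$$

where $P_0$ refers to the uncontrolled system. Our estimates hold for each large $j$ separately.

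A *controller* is any sequence of stopping times $t_k$ with $t_{k+1}-t_k\ge t_{rec}=100$. It may use the past of the master and of its noise, as well as independent randomness. This covers every slave in the white-noise forcing schemes of Ref. [4], with any coupling, delay or mismatch. Kicks are withheld while $x>\theta_1$, where $\theta_1<\theta$ is fixed but may be as close to $\theta$ as desired.

A *forecast scheme* is a controller that kicks only when the noise-free solution from the present state has $x\ge x_0=0.3$ at some time within the next 3 time units. The direct control of Ref. [4] is a forecast scheme. So is its predict-prevent control with an ideal slave, whose output is the noise-free value of $x$ a time $\tau=2.4$ ahead.

We use the notation

$$\nu=F'-\epsilon b,\qquad h=x-bF,\qquad v=F-w,\qquad g=x-bw=h+bv.$$

**Lemma 1.** *The noise-free system has a unique fixed point $X_*$, with $0.06<x_*<0.07$. It is linearly stable and globally attracting.*

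Now replace the noise by a deterministic force, so that $\dot x=v+u(t)$ and $\dot w=\epsilon g$. Let $S$ be the infimum of the action $\frac12\int u^2dt$ over paths with $X(-\infty)=X_*$ and $x(0)=\theta$. We call the minimizers *optimal paths*.

**Lemma 2.** *The optimal paths form a nonempty set, compact under locally uniform convergence of $(X,u)$, with the following properties.*

*(a) Uniformly over this set, $X(t)\to X_*$ as $t\to-\infty$, and $|u(t)|\le Ce^{ct}$ for some $c>0$.*

*(b) Put $m=v+u/2$. There is a function $n$, with $(u,n)\ne(0,0)$ at all times, such that*

$$\dot u=n-F'u,\qquad \dot n=\epsilon(bn-u),\qquad um=ng,\qquad n(0)=0. \tag{2}$$

*(c) We have $u(0)>0$. For $t<0$ we have $x(t)<\theta$ and $X(t)\neq X_*$, and the noise-free solution from $X(t)$ never reaches $\theta$.*

*(d) A point $X(t)$ with $t<0$ determines both the optimal path and the time $t$.*

Both lemmas are proved in Appendix A.

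## III. Control

We will show that a kick at time $t$ along an optimal path $\gamma$ multiplies the probability of that path by approximately $e^{-pu(t)/D}$. The best total effect is therefore measured by

$$\chi(\gamma)=\sup\Big\{\sum_k u(t_k):\ t_k\le0,\ t_{k+1}-t_k\ge t_{rec}\Big\}. \tag{3}$$

By Lemma 2, $\chi$ is finite, positive and continuous. Let $\chi_-$ and $\chi_+$ be its minimum and maximum. They coincide if the optimal path is unique.

The *path-locked controller* uses the optimal path as its predictor:

1. Choose a small radius $\rho$. Take a fine finite net among the points of optimal paths in the annulus $\rho/2\le|X-X_*|\le2\rho$.
2. For each net point, store the remainder of its optimal path and a schedule of kicks that nearly attains (3).
3. When the controller is idle and $|X-X_*|\ge\rho$, select the nearest net point and deliver its schedule by the clock.
4. Return to the idle state a time $t_{rec}$ after the stored path ends.

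The design depends on neither $p$ nor $D$.

**Theorem 1.** *For every $\eta>0$, and $\theta_1$ close enough to $\theta$, there is a path-locked controller such that, for all sufficiently small $p$ and $D$ with $p\ge D^2$,*

$$e^{-(\chi_++\eta)p/D}\le R_{\rm lock}\le e^{-(\chi_--\eta)p/D}, \tag{4}$$

*and every controller with the same amplitude satisfies*

$$R\ge e^{-\eta p/D}R_{\rm lock}. \tag{5}$$

Thus an amplitude of order $D$ is necessary and sufficient to remove any fixed proportion of the pulses. No choice of slave or predictor improves the exponent.

The proof rests on a response formula. Shift time so that $A=A_j$ refers to $[0,1]$. Consider the optimal paths shifted to hit $\theta$ in $[0,1]$ and continued afterwards with $u=0$. A realization is *in the $(L,r)$ tube* of such a path $\gamma$ if, on $[-L,2]$, its trajectory is within $r$ of $\gamma$ and the increments of $\sqrt D\,W$ are within $r$ of those of $\int u$. We then write

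$$\Sigma=\sum_{-L<t_k\le1}u(t_k).$$

By (2), these paths are determined by their restrictions to $[-1,0]$. Tietze's theorem extends $\chi$ to a continuous function $\hat\chi$ of trajectories on $[-1,0]$, with values in $[\chi_-,\chi_+]$. Define

$$\mathcal R_j(p)=E_0\big[e^{-p\hat\chi/D}\mid A_j\big],$$

which involves only the uncontrolled system.

**Proposition.** *Fix $\alpha,\eta>0$. Suppose that for every large $L$ there is an $r>0$ such that $\Sigma\le\alpha\chi(\gamma)+\eta$ in every $(L,r)$ tube. Then, for small $p$ and $D$ with $p\ge D^2$ and all large $j$,*

$$P(A_j)/P_0(A_j)\ge e^{-2\eta p/D}\,\mathcal R_j(\alpha p).$$

*If instead $\Sigma\ge\alpha\chi(\gamma)-\eta$, the ratio is at most $e^{2\eta p/D}\mathcal R_j(\alpha p)$. The required smallness of $p$ and $D$ depends on the controller only through $L$ and $r$.*

The proof is in Appendix B.

**Proof of Theorem 1.** Every controller has $\Sigma\le\chi(\gamma)$. It is enough to construct a path-locked controller with $\Sigma\ge\chi(\gamma)-\eta$. The Proposition with $\alpha=1$ then gives (4) and (5), after renaming $\eta$.

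By Lemma 2(a) and compactness, there are $L_1,\vartheta>0$ such that every optimal path has a schedule in $[-L_1,-\vartheta]$ with sum at least $\chi(\gamma)-\eta/2$. Take $\theta_1$ above all values of $x$ on optimal paths for $t\le-\vartheta/2$. Take $\rho$ so small that these paths stay outside the ball of radius $2\rho$ about $X_*$ on $[-L_1,0]$. Both choices are possible by Lemma 2(c).

For large $L$, a trajectory in a thin tube first stays within $\rho$ of $X_*$ for longer than the busy period of the controller. Kicks left over from an earlier schedule contribute $O(e^{-cL})$ to $\Sigma$, and the controller is idle when the radius $\rho$ is reached.

At that moment $\gamma$ is in the annulus, close to the selected net point. By Lemma 2(d) and compactness, the path and the time depend continuously on the point. With a fine net and small $r$, the stored path and its clock are therefore arbitrarily close to those of $\gamma$. All scheduled kicks are delivered, and $\Sigma\ge\chi(\gamma)-\eta$. ∎

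## IV. Comparison with threshold control

**Theorem 2.** *For a path-locked controller with $\eta$ small enough, and all sufficiently small $p$ and $D$ with $p\ge D^2$, every forecast scheme with amplitude $p'\in[p,15p]$ satisfies*

$$R_{\rm forecast}(p')>R_{\rm lock}(p).$$

The reason is that the force $u$ has almost vanished by the time a forecast scheme reacts. The proof uses the following values, rounded to five decimals.

| $x$ | 0.15 | 0.18 | 0.22 | 0.30 | 0.40 | 0.55 | 0.60 |
|---|---|---|---|---|---|---|---|
| $F$ | .03140 | .03605 | .04390 | .06381 | .09264 | .13172 | .14064 |
| $\nu$ | .11488 | .15352 | .19664 | .25408 | .27188 | .18608 | .12748 |
| $h$ | .07024 | .08843 | .10850 | .13792 | .16469 | .21542 | .24277 |

We also use $F(0.122)<0.0282$, $F(0.285)>0.05975$, and $F'>\nu>0$ on $[0.0789,0.6]$.

**Proof.** Fix an optimal path $\gamma$.

*Step 1: the force has the sign of $\dot w$.* By (2), $(g,m)=Y(u,n)$ for a smooth scalar function $Y(t)$. Substituting this into

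$$\dot g=m+u/2-\epsilon bg,\qquad \dot m=F'm-\epsilon g+n/2 \tag{6}$$

gives the linear equation

$$\dot Y=\nu Y+\tfrac12. \tag{7}$$

Suppose that $Y\le0$ at some time. Then $Y<0$ at all earlier times and, since $\nu(x_*)<0$, we have $Y\to-\infty$ as $t\to-\infty$. Hence $u=g/Y=o(|X-X_*|)$. A quadratic Lyapunov function of $X_*$ is then positive and decreasing in the remote past, which contradicts $X(-\infty)=X_*$. Therefore $Y>0$ and $u=g/Y$.

*Step 2: a bound on the noise-free speed.* Let $M(x)$ be piecewise linear, with values $0.005,\,0.005,\,0.007,\,0.016,\,0.016$ at $x=0.15,\,0.3,\,0.4,\,0.55,\,0.6$. On each piece, the function $M(\nu-M')-\epsilon h$ has second derivative $(2M'+\epsilon b)F''-6M<0$. By the table it is positive at both ends of each piece, so it is positive throughout.

Noise-free solutions satisfy $\dot x=v$ and $\dot v=\nu v-\epsilon h$. A solution with $v\ge M(x)$ therefore keeps this property and reaches $\theta$. By Lemma 2(c),

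$$v<M(x)\qquad\text{for }0.15\le x\le0.6, \tag{8}$$

both on $\gamma$ and on its noise-free continuations. In particular, no point of $\gamma$ with $x\le0.285$ can reach $0.3$ within 3 time units.

The states at which a forecast scheme may kick form a closed set that excludes $X_*$. By compactness, this set is a positive distance from all such points. In a thin tube, then, every kick before the hitting time occurs while $\gamma$ has $x>0.285$.

*Step 3: decay of the force.* Call a maximal interval on which $u>0$ a *lobe*. On a lobe, $w$ increases. At a finite left endpoint we have $g=0$ and $v=Yn\ge0$. There $h\le0$, so $x\le x_*$ and $w=x/b<0.028$. An unbounded lobe starts from $w=x_*/b$.

Take a lobe that contains a kick. Let $U$ be the maximum of $u$ on the lobe up to its first kick, and put $q=UY$. Up to that kick $q\ge g$, and by (7)

$$\frac{dq}{dw}=\frac{\nu}{\epsilon g}\,q+\frac{U}{2\epsilon g}. \tag{9}$$

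For $0.0311\le w\le0.0588$, inequality (8) gives $bw<x<\bar x$, where $\bar x\in(0.18,0.3)$ solves $F(\bar x)=w+0.005$. Since $\nu$ is concave and $\nu(bw)>0$, the quotient $\nu(x)/(x-bw)$ decreases with $x$. Hence

$$\frac{\nu}{\epsilon g}\ge\frac{\nu(\bar x)}{\epsilon[h(\bar x)+0.0127]}\ge\begin{cases}189,&0.0311\le w\le0.039,\\ 202,&0.039\le w\le0.0588.\end{cases}$$

For the last inequality, note that $\nu-\lambda\epsilon(h+0.0127)$ is concave on $[0.18,0.3]$ when $0<\lambda\le202$. It suffices to check $\bar x=0.18$, $0.22$ and $0.3$ in the table.

We claim that $q>0.189$ at $w=0.039$. There are two cases.

If $U>0.0058$, then (9) and $q\ge g$ give $d(q^2)/dw\ge378q^2+0.725$. At $w=0.039$ this yields

$$q^2\ge\tfrac{0.725}{378}\big(e^{2.9862}-1\big)>0.036.$$

If $U\le0.0058$, we first note that $m\ge0$ at $w=0.0311$. Otherwise, by (6), $m$ and $n$ would stay negative for the rest of the lobe. The quantity $F(x)+u/2=w+m$, whose derivative is $F'm+n/2$, would then stay below $0.0311$, and $x$ could not reach $0.285$. So $v\ge-U/2$ at $w=0.0311$. This gives $F(x)\ge0.0282$, hence $x>0.122$ and $q\ge g>0.043$. At $w=0.039$ we obtain $q>0.043\,e^{1.4931}>0.19$.

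In both cases $q>0.189\,e^{202(w-0.039)}$ for $0.039\le w\le0.0588$, and $q$ keeps increasing afterwards. At the first kick, (8) leaves two possibilities:

- If $0.285<x\le0.3$, then $w>0.05475$, so $q>4.55$, while $g<0.1507$.
- If $x>0.3$, then $w>0.0588$, so $q>10$, while $g<0.284$.

In either case $u=Ug/q<U/30.15$.

For the rest of the lobe $x>bw>0.139$, so $\nu>0.099$. Thus $q$ grows by at least $e^{9.9}$ between kicks, while $g<0.284$. All the kicks in the lobe together contribute less than $U/30.1$ to $\Sigma$.

*Step 4: summation.* Number the lobes that contain kicks. Let $t_i$ be the first kick in lobe $i$, and let $t_i'\le t_i$ be a time in that lobe with $u=U_i$. Then

$$t'_{i+2}-t'_i\ge t_{i+1}-t_i\ge t_{rec}.$$

The even and the odd $t_i'$ are thus two admissible schedules in (3), and $\sum U_i\le2\chi(\gamma)$. Kicks outside the lobes have $u\le0$. Therefore $\Sigma\le\chi(\gamma)/15.05$.

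Apply the Proposition with $\alpha=1/15.05$ and amplitude $p'$. Since

$$\mathcal R_j(\alpha p')\ge e^{\chi_-p/(301D)}\,\mathcal R_j(p),$$

the theorem follows for small $\eta$. ∎

The proof uses only that the scheme does not fire in the tubes while the optimal path has $x\le0.285$. It applies to the delay-coupled slave whenever that slave has this property. The anticipation times close to $2.4$ reported in Ref. [4] suggest that it does, but we have not proved this. The bound (5) applies to that slave without any such condition.

## V. Parameter mismatch and reaction time

In Ref. [4], a reaction time $t_R$ between detection and kick degrades both the direct and the slave-based method. For the path-locked controller, a known $t_R$ has no effect on the exponent. In the proof of Theorem 1, choose $\rho$ so small that the optimal paths stay outside the ball of radius $2\rho$ on $[-L_1-t_R,0]$. Every kick is then scheduled at least $t_R$ in advance, and both theorems are unchanged.

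Both theorems also hold when the parameters $(a,b,\epsilon,I_0)$ of the master differ slightly from the design values. Here $P_0$ refers to the actual master, and the tolerance depends on $\eta$ but not on $p$ or $D$. To see this, keep the optimal paths and tubes of the design system. Facts (i)–(iii) of Appendix B treat the kicks as a small perturbation on a fixed time interval, and they absorb a small change of the drift in the same way. The exponents change by arbitrarily small amounts, and only finitely many strict inequalities between them are used. The change of measure is then carried out with the true parameters.

## VI. Conclusions

We have found the best exponent with which causal kicks can suppress noise-induced FitzHugh-Nagumo pulses, and a controller that attains it to any accuracy. The kicks should be placed where the noise force along the most probable path is largest. This occurs well before the threshold $x_0$ is approached, which accounts for the gain of at least 15 over direct control and ideal anticipation.

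The results are asymptotic. We have not estimated how small $p$ and $D$ must be, so we make no quantitative claim at the value $D=2.45\cdot10^{-5}$ simulated in Ref. [4]. Forcing by random impulses is not covered. Finally, the number of kicks is limited here only by the recovery time. Our kick rate is exponentially small in $1/D$, by fact (i) below, but acting early means that many kicks fall on fluctuations that would have decayed by themselves.

## Appendix A: Rest state and optimal paths

**Proof of Lemma 1.** We have $F'\le\beta=(1+a)^2/3-a<0.294$, so $h'>0$. Also $h(0.06)<0<h(0.07)$, and $\nu<0$ on $[0.06,0.07]$. The fixed point is therefore unique, and its Jacobian has trace $\nu<0$ and determinant $\epsilon h'>0$. Forced paths satisfy

$$\dot E\le-cE+C+u^2,\qquad E=x^2+w^2/\epsilon. \tag{A1}$$

By the Poincaré-Bendixson theorem, it remains to exclude cycles. We use Filippov's classical comparison for Liénard systems.

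Put $z=w-\epsilon bx$, $\Phi=F-\epsilon bx$ and $H=\epsilon\int_{x_*}^xh$. Then $\dot x=\Phi-z$ and $\dot z=\epsilon h$. Suppose that two distinct points $x_c+\sigma\pm\omega$, with $x_c=(1+a)/3$, share the values of both $\Phi$ and $H$. Equality of $\Phi$ gives $\omega^2=\beta-\epsilon b-3\sigma^2$, so $|\sigma|<0.302$. Equality of $H$ then gives

$$h(x_c)+(1-\epsilon b^2)\sigma-2b\sigma^3=0.$$

This is impossible, because $h(x_c)>0.159$ and the other two terms together have modulus below $0.158$. Hence, at equal $H>0$, $\Phi$ is always larger to the left of $x_*$ than to the right, as it is near $x_*$.

A cycle would consist of a left and a right arc, $H_-(z)$ and $H_+(z)$. Both solve $dH/dz=\Phi-z$ and vanish at the same two endpoints. The difference $H_--H_+$ is increasing near both endpoints, so it must pass from positive to negative values. But its derivative is positive at every interior zero, a contradiction. ∎

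**Proof of Lemma 2.** We start with a compactness argument. Take forced paths on $[-L_i,2]$, with $L_i\to\infty$, that start in a fixed compact set. Paths from $X_*$ with $L_i=\infty$ are allowed. Suppose that they come within $o(1)$ of $\theta$ during $[0,1]$ and have action at most $S+o(1)$.

By (A1) the paths are uniformly bounded. Along a subsequence, the forces converge weakly in $L^2$ and the paths converge locally uniformly. The limit is bounded and has finite action, so by Lemma 1 it tends to $X_*$ as $t\to-\infty$. It hits $\theta$ in $[0,1]$ with action at most $S$. We conclude:

(∗) *A subsequence converges to a shifted optimal path continued with $u=0$, and its actions converge to $S$.*

This gives existence, and also compactness of the forces in $L^2$. The actions in the remote past are thus uniformly small, so $X\to X_*$ uniformly.

Apply Pontryagin's principle on finite final intervals. The problem is normal, because if the costate of $x$ vanishes identically then so does that of $w$. With costates $(u,-n/\epsilon)$, the adjoint equations, the vanishing of the Hamiltonian (the duration is free) and transversality are exactly (2). The solution $(u,n)$ is nontrivial, since the path leaves $X_*$. This proves (b), and shows that $u$ vanishes on no interval.

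At $t=0$ we have $m=0$, so $u(0)=-2v(0)$. Convergence of optimal paths therefore implies locally uniform convergence of $(u,n)$. At $X_*$, the matrix of the linear system in (2) has eigenvalues with positive real parts. This gives the exponential bound in (a).

If one of the statements in (c) about $t<0$ failed, we could discard the force on an interval and reach $\theta$ with action below $S$. Moreover $u(0)=2\dot x(0)\ge0$ and $u(0)\ne0$.

For (d), suppose that two optimal paths share a point. Their pasts have equal action, since otherwise exchanging them would give an action below $S$. The past of one followed by the future of the other is then optimal and solves (2). By uniqueness for ordinary differential equations, the paths and times coincide. ∎

## Appendix B: Proof of the Proposition

Call an event *negligible* if its probability is at most $e^{-(S+\delta)/D}$ for some $\delta>0$. The following facts hold for small $p$ and $D$, uniformly in the controller and in large $j$.

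**(i)** *There is a compact set $K$ that $X$ leaves during a given unit interval with probability at most $e^{-(S+1)/D}$. For any fixed ball about $X_*$, the corresponding probability is at most $e^{-\delta/D}$ for some $\delta>0$.*

Let $\zeta(t)=\int^te^{-(t-t')}(\sqrt D\,dW-p\,dN)$, which is an Ornstein-Uhlenbeck process plus a term $O(p)$. With $x-\zeta$ in place of $x$, we have $\dot E\le-cE+C(1+\zeta^4)$. Gaussian tails show that $|\zeta|\le\Lambda\sqrt{i+1}$ on the $i$th preceding unit interval, for all $i\ge0$, except with probability $Ce^{-c\Lambda^2/D}$. Taking $\Lambda$ large gives $K$. The second statement follows from uniform attraction of $K$ and continuous dependence on the integrated forcing.

**(ii)** *The part of $A$ outside all the $(L,r)$ tubes is negligible. Moreover, given $\delta>0$ and $L$ large, any event $\mathcal C$ determined by time $-L+1$ satisfies $P(\mathcal C\cap A)\le P(\mathcal C)e^{-(S-\delta)/D}$ up to a negligible term.*

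By Schilder's theorem [9], on a fixed interval $\sqrt D\,W$ is uniformly close to the integral of a force of action at most $S'$, except with probability $e^{-(S'-o(1))/D}$. The kicks add $O(p)$ to the integrated forcing. Start in $K$ sufficiently far in the past and apply (∗), with $S'$ slightly above $S$ for the first statement and slightly below $S$ for the second.

**(iii)** $P_0(A)\ge e^{-(S+o(1))/D}$.

Take an optimal force with hitting time $1/2$. Cut off its remote past, and prolong it briefly so that $x$ crosses $\theta$, using $\dot x>0$ at the hit. Then apply (i) and the lower bound in Schilder's theorem.

We now absorb the kicks into the noise by a Girsanov change of measure. Fix $\eta'\ll\eta$. We choose, in this order, $L$ large, a smoothing time $s$ small, $r$ small, and finally $p$ and $D$ small.

*Initial distance.* Let $X^0$ be the uncontrolled solution with the same noise. Near $X_*$ the drift contracts a quadratic norm, and the kicks are $t_{rec}$ apart. If both solutions stay there for a time $C\ln(1/p)$, their distance is at most $C_0p$. By (i) and $p\ge D^2$, the event

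$$\mathcal E=\{|X(-L)-X^0(-L)|\le C_0p\}$$

fails with probability at most $e^{-\delta_0/D}$, with $\delta_0>0$ independent of $L$.

*Change of measure.* Let $\varphi(t)=t(1-t/s)^2$ on $[0,s]$, and zero elsewhere. On $\mathcal E$ define $\Xi=(\Xi_1,\Xi_2)$ by

$$\Xi_2=\varphi_0+p\epsilon\sum_{-L<t_k\le1}\varphi(t-t_k),\qquad \Xi_1=b\,\Xi_2+\dot\Xi_2/\epsilon.$$

Here $\varphi_0$ is the cubic on $[-L,-L+1]$ that gives $\Xi(-L)=X^0(-L)-X(-L)$ and vanishes with its derivative at $-L+1$. It is zero afterwards.

The jumps of $\Xi_1$ cancel the kicks. Hence $X+\Xi$ solves the uncontrolled equations with noise $B=\sqrt D\,W+\int f\,dt$, where

$$f=\dot\Xi_1+\Xi_2+F(x)-F(x+\Xi_1)=p\sum_k\ddot\varphi(t-t_k)+f_1$$

and derivatives are taken between jumps. While $X\in K$ we have $|f_1|\le Cp$, with $C$ independent of $L$ and $s$. The remainder $f_1$ is supported on $[-L,-L+1]$ and the intervals $[t_k,t_k+s]$.

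Set $f=0$ outside $\mathcal E$, outside $[-L,2]$, and after $X$ leaves $K$ in this window. Let $\tilde X$ be the uncontrolled solution driven by $B$, and $\tilde A$ its pulse event. By Girsanov's theorem, $\tilde X$ has law $P_0$ under a measure $Q$ with

$$Z=\frac{dP}{dQ}=\exp\Big(\frac1D\int f\,dB-\frac1{2D}\int f^2dt\Big).$$

Since $\int f^2dt=O(p^2)$, every fixed power of $Z$ has expectation $e^{O(p^2)/D}$. By Hölder's inequality, $P$ and $Q$ have the same negligible events.

*Exceptional events.* Within $A\cup\tilde A$, we discard the following negligible events in turn.

1. $\mathcal E$ fails, or $X$ leaves $K$ in the window. This is negligible by (i) and (ii), for large $L$.
2. After some kick, $x$ reaches $(\theta+\theta_1)/2$ within a time $s$. This has probability at most $CLe^{-c/(sD)}$. Outside these first two events, $A$ and $\tilde A$ coincide.
3. $|\int_{-L}^{-L+1}f_1\,dB|>\eta'p$. By the exponential martingale inequality, this has $Q$-probability at most $2e^{-c\eta'^2/D}$, with $c$ independent of $L$. Fact (ii) then applies.
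4. $|\int_{-L+1}^{2}f_1\,dB|>\eta'p$. The same inequality gives the bound $2e^{-c\eta'^2/(LsD)}$, which is negligible for small $s$.
5. $(\tilde X,B)$ lies in no $(L,r/2)$ tube. This is negligible by (ii).

*Conclusion.* Let $G$ be what remains. On $G$ the controlled realization is in the $(L,r)$ tube of the same path $\gamma$ as $\tilde X$. No interval $[t_k,t_k+s]$ contains the hitting time of $\gamma$, so $u$ is Lipschitz on each of them. Since $\int_0^s\ddot\varphi\,dt=-1$, integration by parts gives

$$\int\ddot\varphi(t-t_k)\,dB=-u(t_k)+O(s)+O(r/s).$$

Therefore, on $G$,

$$\ln Z=-\frac pD\,[\Sigma+O(\eta')],\qquad \hat\chi(\tilde X)=\chi(\gamma)+O(\eta').$$

Up to negligible terms,

$$P(A)=E_Q[Z;G],\qquad P_0(A)\,\mathcal R_j(\alpha p)=E_Q\big[e^{-\alpha p\hat\chi/D};G\big].$$

By (iii), the relative errors are $O(e^{-c/D})$, which is $o(p/D)$ because $p\ge D^2$. Inserting either hypothesis on $\Sigma$ proves the corresponding inequality. ∎
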